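\documentclass[oneside,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Fp}{(\mathrm{F}_p)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Torsion primes for finite quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a finite connected quandle with inner automorphism group $G$. We prove that the rack and quandle homology of $X$ have $p$-torsion exactly when the stabiliser of a point fails to control $p$-fusion in $G$, and that all torsion is annihilated by the order of $G$. At primes not dividing the orders of the point symmetries, we determine the homology of every finite rack, in all degrees, in terms of the $p$-completion of $BG$. The existence of torsion comes from Smith theory for the action of $p$-subgroups of $G$ on a quotient of a unitary group.
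\end{abstract}

\maketitle

\section{Introduction}

A \emph{rack} is a set $X$ together with a permutation $s_y$ of $X$ for each $y\in X$, written on the right, such that
\[
s_{xs_y}=s_y^{-1}s_xs_y\qquad\textnormal{for all }x,y\in X.
\]
It is a \emph{quandle} if also $xs_x=x$, the basic example being a conjugacy class in a group. We write $G$ for the group generated by the $s_y$, and call $X$ \emph{connected} if $G$ is transitive. The rack homology $H_*(X)$ of Fenn--Rourke--Sanderson \cite{FRS} and the quandle homology $H^Q_*(X)$ of Carter et al.\ \cite{CJKLS} are the source of the cocycle invariants of knots and knotted surfaces.

For a finite connected quandle, Etingof and Gra\~na \cite{EG} showed that every $H_n(X)$ has rank one, and that torsion can only occur at primes dividing $|G|$. Thus all the information lies in the torsion. We determine which primes occur. The answer is given by the following condition on a finite rack $X$ and a prime $p$, in which $C_G(P)$ is the centraliser of $P$:
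\begin{quote}
$\Fp$\quad For every $p$-subgroup $P\leq G$ and every $G$-orbit $O\subset X$, the fixed set $O^P$ is non-empty and $C_G(P)$ is transitive on it.
\end{quote}
An equivalent condition is that the point stabilisers control $p$-fusion in $G$, see Proposition \ref{prop:smith}.

\begin{theorem}\label{thm:primes}
Let $X$ be a finite connected quandle and $p$ a prime. Then $H_*(X)$ has nontrivial $p$-torsion if and only if $\Fp$ fails, and the same holds for $H^Q_*(X)$. If $\Fp$ fails, then $H_n(X)$ has $p$-torsion for every $n>(|X|-1)^2$.
\end{theorem}

In particular, every prime dividing $|X|$ occurs, so a finite connected quandle with more than one element never has torsion free homology. Other primes dividing $|G|$ may or may not occur. For the $21$ transpositions in $S_7$, the torsion primes are $2$, $3$ and $7$. We also bound the order of the torsion, uniformly in the degree.

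\begin{theorem}\label{thm:exponent}
For a finite connected quandle $X$, the torsion in $H_*(X)$ and in $H^Q_*(X)$ is annihilated by $|G|$.
\end{theorem}

Przytycki and Yang proved uniform bounds for latin and almost quasigroup quandles \cite{PY1,PY2}, and raised the question of a bound by $|G|$ in general. The bound is attained by the $4$-cycles in $S_4$, where $H_3^Q=\Z/24$ (see \cite{PY1}).

Away from the orders of the $s_y$ we can compute the whole homology. Write $X_{hG}$ for the Borel construction and $BG^\wedge_p$ for the $p$-completion of $BG$.

\begin{theorem}\label{thm:formula}
Let $X$ be a finite rack, and $p$ a prime not dividing the order of any $s_y$. Let $F$ be the homotopy fibre of $X_{hG}\to BG^\wedge_p$. Then for $k=\Z_{(p)}$ or $\F_p$,
\[
H_n(X;k)\cong\bigoplus_{j=0}^n H_{n-j}(F^j;k).
\]
In particular, the mod $p$ Poincar\'e series satisfy $P_X(t)=1/(1-tP_F(t))$.
\end{theorem}

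Earlier computations of torsion concern low degrees or special families. Mochizuki \cite{Mochizuki} determined the third cohomology of Alexander quandles on finite fields, and Nosaka \cite{Nosaka2} related degrees two and three to group homology. Clauwens \cite{Clauwens} and Nosaka \cite{Nosaka1} treated all degrees for dihedral and Alexander quandles of prime order, proving the delayed Fibonacci conjecture of Niebrzydowski--Przytycki \cite{NP}. We extend that result to all odd orders in Corollary \ref{cor:dihedral}.

The difficult direction of Theorem \ref{thm:primes} is to produce torsion. For this we adapt the method by which Gritschacher and Hone \cite{GH} found the torsion primes of spaces of commuting elements. They play a rational rank, which is insensitive to the group, against Floyd's inequality for an action whose fixed points are described by centralisers. Here the method takes the following form, where $G$ is embedded in a unitary group $U$:
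\begin{enumerate}
\item The rational Betti numbers of $X$ are those of a point quandle, so $p$-torsion occurs exactly when some mod $p$ Betti number exceeds one.
\item If there is no $p$-torsion, then the covering of closed manifolds $X\times_GU\to G\backslash U$ is an isomorphism in mod $p$ homology.
\item By Floyd's inequality, the same then holds for the fixed points of any $p$-subgroup $P\leq G$. Over one fixed component of the base, the fixed components of the total space correspond to the $C_G(P)$-orbits in $X^P$.
\end{enumerate}
Step (2) replaces the infinite dimensional rack complex by a compact space, to which Smith theory applies. Step (3) recovers a theorem of Mislin \cite{Mislin} on control of fusion, together with the degree bound that we need.

\section{The rack complex}

In this section we collect the properties of the rack complex that are used later. From now on $X$ is a non-empty finite rack, and $k$ is either $\F_p$ or a subring of $\Q$. Modules are right $kG$-modules unless we say otherwise. Unadorned tensor products are over $k$ and carry the diagonal action, and all complexes vanish in negative degrees. Note that $s_{xg}=g^{-1}s_xg$ for all $g\in G$.

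For a module $A$, let $C_n(X;A)=A\otimes k[X^n]$, with differential
\begin{multline*}
\partial(a;x_1,\dots,x_n)=\sum_{i=1}^n(-1)^i\big[(a;x_1,\dots,\widehat{x_i},\dots,x_n)\\
-(as_{x_i};x_1s_{x_i},\dots,x_{i-1}s_{x_i},x_{i+1},\dots,x_n)\big].
\end{multline*}
Its homology is $H_*(X;A)$, and $H_*(X)=H_*(X;\Z)$. For a complex of modules $L$ we write $C(X;L)$ for the total complex, with differential $\partial+(-1)^nd_L$.

Absorbing the first entry into the coefficients gives an isomorphism
\[
\iota\colon C_n(X;A\otimes kX)\to C_{n+1}(X;A),\quad (a\otimes y;x_1,\dots,x_n)\mapsto(a;y,x_1,\dots,x_n).
\]
Separating the term $i=1$ of the differential from the others, we find
\begin{equation}\label{eq:shift}
(\partial\iota+\iota\partial)(a\otimes y;x_1,\dots,x_n)=(as_y-a;x_1,\dots,x_n).
\end{equation}
The same identity holds for the total differential when $A$ is a complex. For $A=k$ the right hand side is zero, so
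\begin{equation}\label{eq:shiftiso}
H_{n+1}(X;k)\cong H_n(X;kX)\qquad\textnormal{for }n\geq0.
\end{equation}

Let $R=C(X;kG)$. Left multiplication makes it a complex of free left $kG$-modules, and $C(X;L)=L\otimes_GR$. The next lemma is standard, compare \cite{EG,Clauwens}.

\begin{lemma}\label{lem:trivial}
We have $H_0(R)=k$, and $G$ acts trivially on $H_*(R)$.
\end{lemma}

\begin{proof}
The first claim holds because the $s_y$ generate $G$. For $y\in X$, the map $kG\to kG\otimes kX$, $g\mapsto g\otimes yg$, is right $G$-linear, so it induces a chain map $\beta$. Since $gs_{yg}=s_yg$, equation \eqref{eq:shift} shows that $\iota\beta$ is a homotopy between left multiplication by $s_y$ and the identity.
\end{proof}

We will compare any complex with these two properties to a free resolution. We write $H_*(G;L)$ for the hyperhomology of $G$.

\begin{lemma}\label{lem:compare}
Let $R'$ be a complex of free left $kG$-modules with $H_0(R')=k$, such that $G$ acts trivially on $H_*(R')$. If $L$ is a complex of modules with $H_i(G;L)=0$ for $i<n$, then $H_i(L\otimes_GR')\cong H_i(G;L)$ for all $i\leq n$.
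\end{lemma}

\begin{proof}
There is a first quadrant spectral sequence
\[
E^2_{ij}=H_i\big(L\otimes^{\mathbf L}_GH_j(R')\big)\Longrightarrow H_{i+j}(L\otimes_GR').
\]
As $H_j(R')$ is a trivial module, $L\otimes^{\mathbf L}_GH_j(R')\simeq(L\otimes^{\mathbf L}_Gk)\otimes_k^{\mathbf L}H_j(R')$. Hence $E^2_{ij}=0$ for $i<n$, and the only term which can be nonzero in total degree at most $n$ is $E^2_{n0}=H_n(G;L)$. It supports no differentials.
\end{proof}

\begin{corollary}\label{cor:compare}
The graded groups $H_*(X;L)$ and $H_*(G;L)$ are either both zero, or have the same lowest nonzero degree. A map of complexes which is an isomorphism on $H_*(G;-)$ is an isomorphism on $H_*(X;-)$.
\end{corollary}

\begin{proof}
Apply Lemmas \ref{lem:trivial} and \ref{lem:compare} to $L$, or to the cone of the map.
\end{proof}

When $X$ is a quandle, $H^Q_*(X)$ is the homology of the quotient of $C(X;\Z)$ by the tuples with two equal adjacent entries. The first part of the following theorem is due to Litherland--Nelson \cite{LN}. The second is the K\"unneth formula of Przytycki--Putyra \cite{PP}, written in terms of Poincar\'e series.

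\begin{theorem}\label{thm:quandle}
Let $X$ be a finite quandle. Then $H^Q_n(X)$ is a direct summand of $H_n(X)$. Over any field, the Poincar\'e series $P_X$ of rack homology and $P_X^Q$ of quandle homology, both with constant term $1$, satisfy
\[
P_X=P_X^Q+t\,(P_X^Q-1)\,P_X,\qquad\textnormal{that is,}\qquad \frac{1+t}{P^Q_X}=\frac1{P_X}+t.
\]
\end{theorem}

Thus each of the two series determines the other. Comparing $\Q$ with $\F_p$, we see that rack and quandle homology have the same torsion primes.

\section{Reduction to the augmentation module}

In this section we locate the torsion of a connected quandle and prove Theorem \ref{thm:exponent}. For any finite rack, let
\[
I=\ker\big(\Z X\to\Z[X/G]\big).
\]
The splitting below uses the doubling of an entry, as in \cite{LN,NP}.

\begin{proposition}\label{prop:split}
For a finite connected quandle $X$ and every $n\geq0$,
\[
H_n(X)\cong\Z\oplus\bigoplus_{j<n}H_j(X;I).
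\]
\end{proposition}

\begin{proof}
There is a short exact sequence of complexes
\[
0\to C(X;I)\to C(X;\Z X)\to C(X;\Z)\to0.
\]
Define a section by $\sigma(x_1,\dots,x_n)=(x_1;x_1,\dots,x_n)$ for $n\geq1$, and by any point of $X$ in degree zero. In $\partial\sigma(x_1,\dots,x_n)$ the term $i=1$ vanishes because $x_1s_{x_1}=x_1$. The term $i=1$ of $\partial(x_1,\dots,x_n)$ vanishes as well, and for $i\geq2$ the terms correspond under $\sigma$. So $\sigma$ is a chain map, and \eqref{eq:shiftiso} gives
\[
H_{n+1}(X)\cong H_n(X)\oplus H_n(X;I).
\]
As $H_0(X)=\Z$, the claim follows by induction.
\end{proof}

The next argument is a transfer, in the spirit of Levi's bound for the torsion in the homology of $\Omega BG^\wedge_p$ \cite{Levi}.

\begin{proposition}\label{prop:transfer}
For a finite connected quandle $X$, the groups $H_j(X;I)$ are finite and annihilated by $|G|$.
\end{proposition}

\begin{proof}
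First, the coinvariants $I_G$ vanish. Indeed, by connectedness $I$ is spanned by the elements $xs_y-x$, and since $ys_y=y$ we have
\[
xs_y-x=(x-y)s_y-(x-y).
\]
Now let $G$ act on $I\otimes\Z G$ through the second factor only, and consider the $G$-linear maps
\[
I\xrightarrow{\ \tau\ }I\otimes\Z G\xrightarrow{\ \pi\ }I,\qquad \tau(a)=\sum_{g\in G}ag^{-1}\otimes g,\qquad\pi(a\otimes g)=ag.
\]
Their composite is multiplication by $|G|$, so it is enough to show that $\pi$ is zero on $H_*(X;-)$. As $I$ is free abelian, $\pi$ induces the map
\[
I\otimes H_*(R)\to H_*(I\otimes_GR),\qquad a\otimes[r]\mapsto[a\otimes r].
\]
By Lemma \ref{lem:trivial} we have $[ag\otimes r]=[a\otimes gr]=[a\otimes r]$ for every cycle $r$. The map therefore factors through $I_G\otimes H_*(R)=0$. Finally, the groups $H_j(X;I)$ are finitely generated, hence finite.
\end{proof}

Theorem \ref{thm:exponent} follows from Propositions \ref{prop:split} and \ref{prop:transfer}, together with Theorem \ref{thm:quandle} for quandle homology.

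\section{Fixed points and torsion}

In this section we prove Theorem \ref{thm:primes}. The input from Smith theory is Floyd's inequality \cite{Floyd}, in the following form (see also \cite[Section 3]{GH}).

\begin{theorem}\label{thm:floyd}
If $P$ is a finite $p$-group and $Y$ is a finite $P$-CW complex, then
\[
\dim H_*(Y^P;\F_p)\leq\dim H_*(Y;\F_p).
\]
\end{theorem}

Recall that a subgroup $C\leq G$ \emph{controls $p$-fusion} if it contains a Sylow $p$-subgroup of $G$, and every map between $p$-subgroups of $C$ given by conjugation in $G$ is also given by conjugation in $C$. The implication from (c) to (b) below is Mislin's theorem \cite{Mislin}, and the use of a unitary embedding goes back to Quillen \cite{Quillen}.

\begin{proposition}\label{prop:smith}
Suppose that $G$ has a faithful complex representation of dimension $N$. The following are equivalent:
\begin{enumerate}
\item[(a)] condition $\Fp$ holds;
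\item[(b)] the stabiliser of each point of $X$ controls $p$-fusion in $G$;
\item[(c)] $H_i(G;I/p)=0$ for all $i$;
\item[(d)] $H_i(G;I/p)=0$ for all $i\leq N^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each condition may be checked one orbit at a time, so we assume that $G$ is transitive on $X$. Let $C$ be the stabiliser of a point $x$.

Assume (a). A Sylow $p$-subgroup fixes a point, so one of its conjugates lies in $C$. Let $P\leq C$ be a $p$-subgroup with $g^{-1}Pg\leq C$. Then $x$ and $xg^{-1}$ lie in $X^P$, so $xg^{-1}=xz$ for some $z\in C_G(P)$. The element $zg$ lies in $C$ and conjugates $P$ in the same way as $g$. This proves (b).

Assume (b). By the stable element theorem \cite[XII.10.1]{CE}, the map $H_*(C;\F_p)\to H_*(G;\F_p)$ is an isomorphism. By Shapiro's lemma it is the map $H_*(G;\F_pX)\to H_*(G;\F_p)$, so (c) holds. Clearly (c) implies (d).

Assume (d), embed $G$ in $U=U(N)$, and consider the finite covering
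\[
\widetilde M=X\times_GU\longrightarrow M=G\backslash U.
\]
The singular chain complex $R'=C_*(U;\F_p)$ is free over $G$. Since $U$ is connected, it satisfies the hypotheses of Lemma \ref{lem:compare}. Hence $I/p\otimes_GR'$ has no homology in degrees at most $N^2$. This complex computes the homology of the $N^2$-dimensional manifold $M$ with local coefficients, so it is acyclic. It is the kernel of the surjection $C_*(\widetilde M;\F_p)\to C_*(M;\F_p)$, and therefore the covering is an isomorphism in mod $p$ homology.

Let $P\leq G$ be a $p$-subgroup, acting on $M$ and $\widetilde M$ by right translation. Choose an equivariant triangulation of $M$ \cite{Illman} and lift it to $\widetilde M$. The mapping cone $Y$ of the covering is then a finite $P$-CW complex, and its fixed set contains the cone point. Theorem \ref{thm:floyd} gives
\[
1\leq\dim H_*(Y^P;\F_p)\leq\dim H_*(Y;\F_p)=1.
\]
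As $Y^P$ is the mapping cone of $\widetilde M^P\to M^P$, this map is an isomorphism in mod $p$ homology. In particular, it is a bijection on components.

It remains to look at one component. A coset $Gu$ is fixed if and only if $uPu^{-1}\leq G$. On the set of such $u$, the homomorphism $P\to G$, $g\mapsto ugu^{-1}$, is locally constant because $G$ is finite. Hence the centraliser $Z=C_U(P)$ is open and closed in this set. By Schur's lemma $Z$ is a product of unitary groups, so it is connected. Its image
\[
M_0=C_G(P)\backslash Z
\]
is therefore a component of $M^P$. For $y\in X$, $z\in Z$ and $g\in P$ we have
\[
[y,z]g=[y,gz]=[yg,z]
\]
in $\widetilde M$. So the part of $\widetilde M^P$ lying over $M_0$ is $X^P\times_{C_G(P)}Z$, and its components correspond to the $C_G(P)$-orbits in $X^P$. There is exactly one such component, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
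If $\Fp$ holds, then $H_*(X;I/p)=0$ by Proposition \ref{prop:smith} and Corollary \ref{cor:compare}. The finite groups $H_j(X;I)$ then have order prime to $p$, so $H_*(X)$ has no $p$-torsion by Proposition \ref{prop:split}.

Suppose that $\Fp$ fails. The group $G$ acts faithfully on $I\otimes\C$, which has dimension $N=|X|-1$. By Proposition \ref{prop:smith} and Corollary \ref{cor:compare}, we have $H_i(X;I/p)\neq0$ for some $i\leq N^2$. By the universal coefficient theorem, one of the finite groups $H_i(X;I)$ and $H_{i-1}(X;I)$ has $p$-torsion. By Proposition \ref{prop:split}, so does $H_n(X)$ for every $n>i$. The statement for quandle homology follows from Theorem \ref{thm:quandle}.
\end{proof}

The criterion is easy to apply. Recall that a quandle is \emph{latin} if for all $x,x'$ there is a unique $y$ with $xs_y=x'$.

\begin{corollary}\label{cor:examples}
Let $X$ be a finite connected quandle.
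\begin{enumerate}
\item Every prime dividing $|X|$ occurs as torsion in $H_*(X)$.
\item If $X$ is latin, then no other prime occurs.
\item If $X$ is the class of transpositions in $S_d$, with $d\geq4$, then the torsion primes are exactly those dividing $d(d-1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $p$ divides $|X|$, then a Sylow $p$-subgroup of $G$ has no fixed point, which gives (1).

For (2), which also follows from \cite{PY1}, suppose that $p\nmid|X|$ and let $P\leq G$ be a $p$-subgroup. Then $X^P$ is non-empty. For $x,x'\in X^P$, the unique $y$ with $xs_y=x'$ is fixed by $P$, so $s_y\in C_G(P)$.

In (3) we have $G=S_d$. For $p=2$, the subgroup generated by $(1\,2)$ fixes both $(1\,2)$ and $(3\,4)$, and these are not conjugate under its centraliser. For odd $p$, the set $X^P$ consists of the pairs of letters fixed by $P$, and $C_G(P)$ contains all permutations of these letters. So $\Fp$ holds exactly when a Sylow $p$-subgroup fixes at least two letters, that is, when $d\not\equiv0,1\pmod p$.
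\end{proof}

For an arbitrary finite rack, give $T=X/G$ the rack structure in which every $s_y$ is the identity, so that $H_n(T;k)=k[T^n]$. The following sharpens the theorem of Etingof--Gra\~na \cite{EG}, which covers the primes not dividing $|G|$.

\begin{proposition}\label{prop:orbit}
For a finite rack $X$, the map $H_*(X;\F_p)\to H_*(T;\F_p)$ is an isomorphism if and only if $\Fp$ holds.
\end{proposition}

\begin{proof}
Write $\phi_n$ for this map in degree $n$, and note that $\phi_0$ is an isomorphism. Under \eqref{eq:shiftiso}, the map $\phi_{n+1}$ is the composite
\[
H_n(X;\F_pX)\longrightarrow\F_pT\otimes H_n(X;\F_p)\xrightarrow{1\otimes\phi_n}\F_pT\otimes H_n(T;\F_p).
\]
So all $\phi_n$ are isomorphisms if and only if the first arrow is an isomorphism for all $n$, which means that $H_*(X;I/p)=0$. Now apply Corollary \ref{cor:compare} and Proposition \ref{prop:smith}.
\end{proof}

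\section{The coprime case}

In this section we prove Theorem \ref{thm:formula}. We assume that the order of every $s_y$ is invertible in $k$, and write $e_y\in kG$ for the idempotent which averages over the group generated by $s_y$. We call a complex of modules \emph{plain} if $G$ acts trivially on its homology. Equivalently, every $1-e_y$ acts as zero on its homology.

For plain coefficients, the error term in \eqref{eq:shift} can be removed.

\begin{lemma}\label{lem:plain}
If $L$ is plain, then
\[
H_n(X;L)\cong H_n(L)\oplus H_{n-1}(X;L\otimes kX).
\]
\end{lemma}

\begin{proof}
Since $g^{-1}e_yg=e_{yg}$, we have a $G$-equivariant decomposition $L\otimes kX=L^+\oplus L^-$, where
\[
L^+=\bigoplus_{y\in X}Le_y\otimes y,\qquad L^-=\bigoplus_{y\in X}L(1-e_y)\otimes y.
\]
The complex $L^-$ is acyclic because $L$ is plain. Hence $H_*(X;L^+)\cong H_*(X;L\otimes kX)$.

The right hand side of \eqref{eq:shift} vanishes on $L^+$, as $e_ys_y=e_y$. So $\iota$ identifies $C(X;L^+)$, shifted by one, with a subcomplex $S$ of $C(X;L)$. It meets the subcomplex $L=C_0(X;L)$ in zero. Filter the quotient $C(X;L)/(L\oplus S)$ by the number of entries from $X$. The graded pieces are shifts of the acyclic complexes $L^-\otimes k[X^m]$, for $m\geq0$. The quotient is therefore acyclic, and $L\oplus S\to C(X;L)$ is a quasi-isomorphism.
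\end{proof}

To iterate the lemma, we replace $kX$ by a plain complex. A \emph{model} is a plain complex $\cF$ for which there are maps of complexes of modules
\[
kX\longleftarrow\cE\longrightarrow\cF
\]
inducing isomorphisms on $H_*(G;-)$, with $\cE$ and $\cF$ free over $k$. This notion is close to the squeezed resolutions of Benson \cite{Benson}.

\begin{proposition}\label{prop:model}
If $\cF$ is a model, then $H_n(X;k)\cong\bigoplus_{j=0}^nH_{n-j}(\cF^{\otimes j})$.
\end{proposition}

\begin{proof}
Let $L$ be plain, and let $K$ be the cone of either map in the definition of a model. Then $K$ is free over $k$ and $H_*(G;K)=0$. By universal coefficients, $H_*(G;V\otimes K)=0$ for every trivial module $V$. The spectral sequence
\[
E^2_{ij}=H_i(G;H_j(L)\otimes K)\Longrightarrow H_{i+j}(G;L\otimes K)
\]
shows that $H_*(G;L\otimes K)=0$. Corollary \ref{cor:compare} now gives
\[
H_*(X;L\otimes kX)\cong H_*(X;L\otimes\cF).
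\]
The complex $L\otimes\cF$ is again plain. Indeed, the idempotent $1-e_y$ is zero on both outer terms of the K\"unneth sequence, so it is nilpotent on the middle term, and hence zero there.

Taking $L=\cF^{\otimes j}$ in Lemma \ref{lem:plain}, we obtain
\[
H_n(X;\cF^{\otimes j})\cong H_n(\cF^{\otimes j})\oplus H_{n-1}(X;\cF^{\otimes(j+1)}).
\]
Starting from $j=0$, this recursion proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Put $B=BG^\wedge_p$. As $G$ is generated by elements of order prime to $p$, it has no nontrivial $p$-group as a quotient. So $B$ is simply connected, and $BG\to B$ is an isomorphism in $\Z_{(p)}$-homology \cite[Chapter VII]{BK}. Factor $X_{hG}\to B$ as a homotopy equivalence $X_{hG}\to E$ followed by a fibration $E\to B$ with fibre $F$, and set
\[
\widetilde F=EG\times_BE.
\]
This is a free $G$-space, homotopy equivalent to $F$. The action of $G$ on its homology is given by the monodromy of $E\to B$, so it is trivial.

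There is a natural $G$-map $X\times EG\to\widetilde F$. On orbit spaces it induces the first arrow in
\[
X_{hG}\longrightarrow BG\times_BE\longrightarrow E.
\]
The composite is a homotopy equivalence. The second arrow is an isomorphism in $k$-homology, by comparing the Serre spectral sequences over $BG$ and over $B$. Hence the first arrow is one too. This shows that $\cF=C_*(\widetilde F;k)$ is a model, with $\cE=C_*(X\times EG;k)$. Proposition \ref{prop:model} and the Eilenberg--Zilber theorem finish the proof.
\end{proof}

At these primes, Theorem \ref{thm:primes} extends to all finite racks.

\begin{corollary}\label{cor:allracks}
Let $X$ be a finite rack, and $p$ a prime not dividing the order of any $s_y$. Then $H_*(X)$ has $p$-torsion if and only if $\Fp$ fails.
\end{corollary}

\begin{proof}
The rank of $H_n(X)$ is $|T|^n$ by \cite{EG}, so if $\Fp$ holds there is no $p$-torsion by Proposition \ref{prop:orbit}. Conversely, suppose that there is none. Then $H_*(F;\Z_{(p)})$ is free, being a shifted summand of $H_*(X;\Z_{(p)})$. Since $B$ and the components of $X_{hG}$ are rationally acyclic, so are the components of $F$. They are therefore $\Z_{(p)}$-acyclic. Each component of $X_{hG}$ then maps to $B$, and so to $BG$, by an isomorphism in mod $p$ homology. This is condition (c) of Proposition \ref{prop:smith}.
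\end{proof}

\section{The dihedral case}

In this section we write down a model explicitly. The dihedral quandle $R_q$ is the set $\Z/q$ with $xs_y=2y-x$. Define the delayed Fibonacci numbers by
\[
f_1=f_2=0,\qquad f_3=1,\qquad f_n=f_{n-1}+f_{n-3}\quad(n\geq4).
\]

\begin{corollary}\label{cor:dihedral}
For every odd $q\geq3$ and every $n\geq2$, we have $H_n^Q(R_q)\cong(\Z/q)^{f_n}$.
\end{corollary}

\begin{proof}
The quandle $X=R_q$ is latin of odd order, so there is no $2$-torsion, and we may work over $k=\Z[1/2]$. The group $G$ is dihedral of order $2q$. Identify $kX$ with $A=k[r]/(r^q-1)$, and let $A^-$ be its twist by the character sending each $s_y$ to $-1$. Put
\[
u=r-r^{-1},\qquad\nu=1+r+\dots+r^{q-1},
\]
and let $\cF$ be the following complex of modules, with $A$ in degree zero:
\[
A\xleftarrow{\ u\ }A^-\xleftarrow{\ \nu\ }A^-\xleftarrow{\ u^2\ }A^-\xleftarrow{\ \nu\ }A^-\xleftarrow{\ u^2\ }\cdots.
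\]
As $q$ is odd, $u$ generates the augmentation ideal $J\subset A$. The kernel of $\nu$ is $J$, while $u$ and $u^2$ both have kernel $\nu A$. So $H_0(\cF)=k$, the odd homology vanishes, and
\[
H_{2i}(\cF)=J/J^2\cong\Z/q\qquad\textnormal{for }i\geq1.
\]
Translations act trivially on $J/J^2$, and $s_0$ fixes the generator $u\in A^-$, so $\cF$ is plain. By Shapiro's lemma, $H_*(G;A^-)$ is the homology of $\Z/2$ with coefficients in the sign module over $k$, which is zero. Thus the inclusion $A\to\cF$ makes $\cF$ a model.

Over $k$, the complex $\cF$ is homotopy equivalent to the sum of $k$ and of shifted copies of $k\xrightarrow{q}k$. By Proposition \ref{prop:model}, the torsion in $H_n(X)$ is therefore a free $\Z/q$-module. Let $p^a$ be the exact power of a prime $p$ dividing $q$. By Theorem \ref{thm:quandle}, the $p$-part of $H_n^Q(X)$ is free over $\Z/p^a$, say of rank $g_n$.

The mod $p$ Poincar\'e series of $\cF$ is $1+t^2/(1-t)$. Proposition \ref{prop:model} and Theorem \ref{thm:quandle} give, over $\F_p$,
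\[
\frac{1+t}{P^Q_X}=1-\frac{t^3}{1-t}.
\]
Over $\Q$ we have $P_X^Q=1+t$, so by universal coefficients the mod $p$ series equals $(1+t)(1+\sum_ng_nt^n)$. It follows that $\sum_ng_nt^n=t^3/(1-t-t^3)$, that is, $g_n=f_n$.
\end{proof}

\begin{remark}
The same count applies to any finite connected quandle at a prime $p$ as in Theorem \ref{thm:formula}. The number of cyclic summands in the $p$-primary torsion of $H_n^Q(X)$ is the coefficient of $t^n$ in
\[
\frac{t\,(P_F-1)}{1-t\,(P_F-1)}.
\]
\end{remark}

Corollary \ref{cor:allracks} does not hold without its hypothesis on $p$. The rack $\Z/p$ with $xs_y=x+1$ fails $\Fp$, but has torsion free homology by \cite{LS}. For racks other than connected quandles, we do not know a criterion for torsion at the primes dividing the order of some $s_y$.

\begin{thebibliography}{99}

\bibitem{Benson} D.~J. Benson, \emph{An algebraic model for chains on $\Omega BG^\wedge_p$}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2225--2242.

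\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{CE} H. Cartan and S. Eilenberg, \emph{Homological algebra}, Princeton University Press, 1956.

\bibitem{CJKLS} J.~S. Carter, D. Jelsovsky, S. Kamada, L. Langford and M. Saito, \emph{Quandle cohomology and state-sum invariants of knotted curves and surfaces}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3947--3989.

\bibitem{Clauwens} F.~J.-B.~J. Clauwens, \emph{The algebra of rack and quandle cohomology}, J. Knot Theory Ramifications \textbf{20} (2011), 1487--1535.

\bibitem{EG} P. Etingof and M. Gra\~na, \emph{On rack cohomology}, J. Pure Appl. Algebra \textbf{177} (2003), 49--59.

\bibitem{FRS} R. Fenn, C. Rourke and B. Sanderson, \emph{Trunks and classifying spaces}, Appl. Categ. Structures \textbf{3} (1995), 321--356.

\bibitem{Floyd} E.~E. Floyd, \emph{On periodic maps and the Euler characteristics of associated spaces}, Trans. Amer. Math. Soc. \textbf{72} (1952), 138--147.

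\bibitem{GH} S. Gritschacher and C. Hone, \emph{Torsion primes for spaces of commuting elements in Lie groups}, arXiv:2608.21191 (2026).

\bibitem{Illman} S. Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. \textbf{233} (1978), 199--220.

\bibitem{LS} V. Lebed and M. Szymik, \emph{The homology of permutation racks}, preprint (2020).

\bibitem{Levi} R. Levi, \emph{On finite groups and homotopy theory}, Mem. Amer. Math. Soc. \textbf{118} (1995), no.~567.

\bibitem{LN} R.~A. Litherland and S. Nelson, \emph{The Betti numbers of some finite racks}, J. Pure Appl. Algebra \textbf{178} (2003), 187--202.

\bibitem{Mislin} G. Mislin, \emph{On group homomorphisms inducing mod-$p$ cohomology isomorphisms}, Comment. Math. Helv. \textbf{65} (1990), 454--461.

\bibitem{Mochizuki} T. Mochizuki, \emph{The $3$-cocycles of the Alexander quandles $\F_q[T]/(T-\omega)$}, Algebr. Geom. Topol. \textbf{5} (2005), 183--205.

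\bibitem{NP} M. Niebrzydowski and J.~H. Przytycki, \emph{Homology of dihedral quandles}, J. Pure Appl. Algebra \textbf{213} (2009), 742--755.

\bibitem{Nosaka1} T. Nosaka, \emph{On quandle homology groups of Alexander quandles of prime order}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3413--3436.

\bibitem{Nosaka2} T. Nosaka, \emph{Homotopical interpretation of link invariants from finite quandles}, Topology Appl. \textbf{193} (2015), 1--30.

\bibitem{PP} J.~H. Przytycki and K.~K. Putyra, \emph{The degenerate distributive complex is degenerate}, Eur. J. Math. \textbf{2} (2016), 993--1012.

\bibitem{PY1} J.~H. Przytycki and S.~Y. Yang, \emph{The torsion of a finite quasigroup quandle is annihilated by its order}, J. Pure Appl. Algebra \textbf{219} (2015), 4782--4791.

\bibitem{PY2} J.~H. Przytycki and S.~Y. Yang, \emph{Annihilation of torsion in homology of finite $m$-AQ quandles}, J. Knot Theory Ramifications \textbf{25} (2016).

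\bibitem{Quillen} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. \textbf{94} (1971), 549--602.

\end{thebibliography}

\end{document}
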